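\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}

\title[Chemotaxis compressible Navier--Stokes equations]{The optimal adiabatic exponent and the critical mass for bounded solutions to chemotaxis compressible Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The compressible Navier--Stokes equations with constant viscosities, coupled by a chemotaxis force to a parabolic equation for a chemoattractant, are studied in a bounded three-dimensional domain. Global weak solutions whose energy is bounded uniformly in time are constructed for all adiabatic exponents $\gamma>4/3$, and for $\gamma=4/3$ if the mass is below an explicit number $M_*$. The previously known range was $\gamma>8/5$. Both thresholds are optimal for this conclusion: for $\gamma$ slightly below $4/3$, and for $\gamma=4/3$ and masses slightly above $M_*$, there are smooth data without any bounded global solution. The existence proof absorbs the chemotaxis force into a determinant estimate for planar projections of the mass--momentum tensor.
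\end{abstract}

\maketitle

\section{Introduction}

Endothelial cells move towards a growth factor which they secrete themselves, and in this way they assemble into capillary networks. The models of \cite{AGS04,SAGGPB03} treat the cell population as a compressible fluid in which a pressure opposes the aggregation. A basic question is how fast the pressure has to grow in order to prevent a collapse. For the viscous model, Huo and J\"ungel \cite{HuJu24} constructed global weak solutions with bounded energy if the adiabatic exponent satisfies $\gamma>8/5$. We prove that the exact threshold for this statement is $\gamma=4/3$, and we identify the critical mass at the threshold.

The cell density $\rho$, the velocity $v$, and the signal concentration $c$ solve
\begin{align}
 & \pa_t\rho+\diver(\rho v)=0, \label{1.mass}\\
 & \pa_t(\rho v)+\diver(\rho v\otimes v)+\na p(\rho)
 =\mu\Delta v+(\lambda+\mu)\na\diver v+\rho\na c-\frac{\rho v}{\zeta}, \label{1.mom}\\
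 & \pa_t c=\Delta c-c+\rho\quad\mbox{in }\Omega,\ t>0, \label{1.chem}
\end{align}
with $p(\rho)=\rho^\gamma$ and
\begin{equation}\label{1.bc}
 (\rho,\rho v,c)(0)=(\rho^0,\rho^0v^0,c^0)\ \mbox{ in }\Omega,\qquad
 v=0,\ \ \na c\cdot\nu=0\ \mbox{ on }\pa\Omega.
\end{equation}
Throughout, $\Omega\subset\R^3$ is a bounded domain with $C^2$ boundary, and the constants satisfy $\mu>0$, $3\lambda+2\mu>0$, $\zeta>0$. The data are only required to have finite energy:
\begin{equation}\label{1.data}
 0\le\rho^0\in L^\gamma(\Omega),\quad M:=\int_\Omega\rho^0dx>0,\quad
 \rho^0|v^0|^2\in L^1(\Omega),\quad 0\le c^0\in H^1(\Omega).
\end{equation}
We write $\|\cdot\|_\alpha$ for spatial $L^\alpha$ norms and $Q_T=(0,T)\times\Omega$. The energy $H$, the free energy $E$, and the dissipation $D$ are
\begin{align*}
 H&=\int_\Omega\Big(\frac{\rho^\gamma}{\gamma-1}+\frac12\rho|v|^2+\frac12(|\na c|^2+c^2)\Big)dx,
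 \qquad E=H-\int_\Omega\rho c\,dx,\\
 D&=\int_\Omega\Big(\mu|\na v|^2+(\lambda+\mu)|\diver v|^2+|\pa_tc|^2+\frac{\rho|v|^2}{\zeta}\Big)dx,
\end{align*}
and $H^0$, $E^0$ denote the values of $H$, $E$ at the initial data. Smooth solutions satisfy $dE/dt+D=0$. We use the solution concept of \cite{HuJu24}, with the meaning of the force and of the initial values made explicit.

\begin{definition}[Finite energy weak solution]\label{def.weak}
Let $\gamma>6/5$. We call $(\rho,v,c)$ a {\em finite energy weak solution} on $(0,T)$ if
\begin{itemize}
\item $\rho,c\ge0$, $\rho|v|^2\in L^\infty(0,T;L^1(\Omega))$, $\rho\na c\in L^1((0,T)\times\Omega')$ for all $\Omega'\Subset\Omega$, and
\begin{align*}
 &\rho\in C_{\rm weak}([0,T];L^\gamma(\Omega)),\quad \rho v\in C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)}(\Omega)),\\
 &v\in L^2(0,T;H_0^1(\Omega)),\quad c\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;L^2(\Omega));
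\end{align*}
\item after extending $\rho$ and $v$ by zero, \eqref{1.mass} and
\begin{equation}\label{1.ren}
 \pa_tb(\rho)+\diver(b(\rho)v)+(\rho b'(\rho)-b(\rho))\diver v=0
\end{equation}
hold in $\mathcal D'((0,T)\times\R^3)$ for all $b\in C^1([0,\infty))$ that are constant for large arguments;
\item \eqref{1.mom} holds in $\mathcal D'(Q_T)$, \eqref{1.chem} holds for test functions in $H^1(\Omega)$, and the initial values in \eqref{1.bc} are attained;
\item $E(t)+\int_0^tD\,dt'\le E^0$ for a.e.\ $t\in(0,T)$.
\end{itemize}
A {\em bounded global solution} is a triple that has these properties for all $T>0$ and satisfies $\esssup_{t>0}H(t)<\infty$.
\end{definition}

If a fixed mass is concentrated at the scale $r$, the internal energy is of order $r^{-3(\gamma-1)}$ and the chemical interaction is of order $r^{-1}$. They balance at $\gamma=4/3$. Let $C_*$ be the best constant in
\begin{equation}\label{1.Cstar}
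 \Big(\int_{\R^3}fw\,dx\Big)^2\le C_*\|f\|_1^{2/3}\|f\|_{4/3}^{4/3}\|\na w\|_2^2,
 \qquad w\in H^1(\R^3),
\end{equation}
which is finite by the H\"older and Sobolev inequalities, and set
$$
 M_*=\frac12\Big(\frac{6}{C_*}\Big)^{3/2}\approx101.4.
$$
This is half of the Chandrasekhar mass \cite{BCL09,LiYa87}, the factor $1/2$ being due to concentration at the boundary.

\begin{theorem}[Global existence]\label{thm.ex}
Assume \eqref{1.data}. Problem \eqref{1.mass}--\eqref{1.bc} has a bounded global solution in each of the following cases:
\begin{enumerate}
\item[(i)] $\gamma>4/3$;
\item[(ii)] $\gamma=4/3$ and $M<M_*$;
\item[(iii)] $9/7<\gamma\le4/3$ and $H^0\le\eps_0$, where $\eps_0=\eps_0(\Omega,\gamma)>0$.
\end{enumerate}
For $9/7<\gamma\le 4/3$ and arbitrary data \eqref{1.data}, a finite energy weak solution exists on some interval $(0,T)$.
\end{theorem}

The second result shows that neither $4/3$ in (i) nor $M_*$ in (ii) can be improved.

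\begin{theorem}[Unbounded solutions]\label{thm.unb}
There exists $m_0=m_0(\Omega)>0$ with the following property. Suppose that
$$
 9/7<\gamma<4/3,\ \ M>0\qquad\mbox{or}\qquad\gamma=4/3,\ \ M_*<M<M_*+m_0.
$$
Then there is $E_*=E_*(\Omega,\gamma,M)\in\R$ such that data \eqref{1.data} with mass $M$ and $E^0<E_*$ admit no bounded global solution. Smooth data of this kind exist, with $v^0=0$.
\end{theorem}

We do not decide whether these solutions break down in finite time or exist globally with unbounded energy. For $\gamma=4/3$, the masses $M=M_*$ and $M\ge M_*+m_0$ also remain open.

The restriction $\gamma>8/5$ in \cite{HuJu24} comes from an estimate of $\int_\Omega\rho c\,dx$ that does not use the $L^1$ bound on $\rho$. Once this bound is used, $H$ is controlled for $\gamma>4/3$. The real difficulty starts at $\gamma=3/2$. For $\gamma\le3/2$, the Lions--Feireisl theory does not exclude concentrations of $\rho v\otimes v$ and $p(\rho)$. For $\gamma<3/2$, moreover, the energy bounds do not show that the force $\rho\na c$ is integrable, since $\rho\in L^\gamma$ gives at best $\na c\in L^{3\gamma/(3-\gamma)}$.

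We treat the two problems together. Let $a_r$ be the average of $\rho$ over balls of radius $r$, and let $\gamma\le 4/3$ for simplicity. Ignoring cut-off functions, we prove that
\begin{align*}
 r^{1/2}\iint a_r^{\gamma+1/2}dxdt&\le C\Big(r^{-\kappa}+\iint\rho|\na c|dxdt\Big),\\
 \iint\rho|\na c|dxdt&\le C+C\sum_{r=2^{-j}}r\iint a_r^2dxdt
\end{align*}
with a small $\kappa>0$. The first inequality follows by testing the balance laws with the gradient of a convex function of time and two space variables, and by averaging over all planes. Since $a_r\le Cr^{-3/\gamma}$, the small scales in the second inequality can be absorbed if $\gamma>9/7$. This bounds the force locally in $L^1$ and the momentum locally in $L^2(0,T;H^{-s})$ for some $s<1$, which suffices for compactness. Theorem \ref{thm.unb} follows from the same compactness result and a lower bound for the free energy of steady states.

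Let us place these results in the literature. System \eqref{1.mass}--\eqref{1.chem} was solved for large $\gamma$ in \cite{AiAl16} and for $\gamma>8/5$ in \cite{HuJu24}; the latter paper also reaches $\gamma>3/2$ if \eqref{1.chem} is replaced by an elliptic equation. J\"ungel and Philipp \cite{JuPh26} obtained $\gamma>4/3$ on the torus for a different model, in which the viscosity is proportional to the density. Their proof rests on the Bresch--Desjardins entropy, which is not available for constant viscosities. The exponent $4/3$ is familiar from quasilinear Keller--Segel equations \cite{BCL09,TaWi12,Win10}, and the strategy of deducing unboundedness from the energy of steady states comes from that field \cite{HoWa01,Win10}.

Without chemotaxis, the classical range is $\gamma>3/2$ \cite{FNP01,Lio98}. Two recent preprints go below it. Hong, Peng, and Zhu \cite{HPZ26} reach $\gamma>4/3$ on the torus with test fields from optimal transport, and they announce an extension to bounded domains. Liu and Zhang \cite{LiZh26} reach $\gamma>9/8$ in $\R^3$. Determinant estimates via the Brenier map are due to Serre \cite{Ser18}, and Radon transforms were applied to viscous gases in \cite{PlWe15}. We owe two ideas to \cite{LiZh26}: a {\em projected} determinant estimate tolerates a viscous stress in $L^2$, and a momentum bound in $L^2(0,T;H^{-s})$ with $s<1$ can replace the condition $\gamma>3/2$. The systems in \cite{HPZ26,LiZh26} contain no self-induced force. We need local versions of both ideas that include such a force, and we prove them in full.

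Theorem \ref{thm.ex} is proved in Section \ref{sec.ex} and Theorem \ref{thm.unb} in Section \ref{sec.unb}. Appendix \ref{sec.aux} contains the inequality behind $M_*$ and three results quoted from the literature.

\section{Global existence of solutions}\label{sec.ex}

Let $\gamma>9/7$. The functions $\rho$ and $v$ are always extended by zero.

\subsection{Regularized system}

Fix $\beta>\max\{\gamma,4\}$ and set, for $\delta\ge0$,
$$
 p_\delta(\rho)=\rho^\gamma+\delta\rho^\beta,\qquad E_\delta=E+\frac{\delta}{\beta-1}\int_\Omega\rho^\beta dx.
$$
The following statement is \cite[Theorem 1]{HuJu24} in the version for general pressure laws given after that theorem. Its solutions are those of the artificial-pressure level in the scheme of \cite[Section 2]{HuJu24} and \cite{FNP01}.

\begin{proposition}\label{prop.HJ}
Let $\delta,T>0$. In addition to \eqref{1.data}, let $\rho^0\in L^\beta(\Omega)$ and $c^0\in W^{2,\beta}(\Omega)$ with $\na c^0\cdot\nu=0$. Then \eqref{1.mass}--\eqref{1.bc}, with $(p,E)$ replaced by $(p_\delta,E_\delta)$, has a finite energy weak solution on $(0,T)$, and $\rho\in L^\infty(0,T;L^\beta(\Omega))$.
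\end{proposition}

We apply it with $T=1/\delta$ to the data $\rho^0_\delta=\min\{\rho^0,\delta^{-1/(2\beta)}\}$, $v^0$, and $c^0_\delta=e^{\delta\Delta}c^0$, where $e^{t\Delta}$ is the Neumann heat semigroup. The solution is denoted by $(\rho_\delta,v_\delta,c_\delta)$. As $\delta\to0$, we have $\rho_\delta^0\to\rho^0$ in $L^\gamma(\Omega)$, $\rho^0_\delta v^0\to\rho^0v^0$ in $L^1(\Omega)$, and $c_\delta^0\to c^0$ in $H^1(\Omega)$, and the initial free energies $E_\delta^0$ converge to $E^0$.

\subsection{Energy estimates}

All later estimates are based on the bound
\begin{equation}\label{2.K}
 \esssup_{0<t<T}\int_\Omega\big(p_\delta(\rho)+\rho|v|^2+|\na c|^2+c^2\big)dx
 +\int_{Q_T}\big(|\na v|^2+|\pa_tc|^2\big)dxdt\le K.
\end{equation}

\begin{lemma}\label{lem.energy}
There exist $K>0$ and $T_0\in(0,\infty]$ such that $(\rho_\delta,v_\delta,c_\delta)$ satisfies \eqref{2.K} with $T=\min\{T_0,1/\delta\}$ for all small $\delta>0$. In cases {\rm(i)--(iii)} of Theorem \ref{thm.ex}, we have $T_0=\infty$.
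\end{lemma}

\begin{proof}
We drop the index $\delta$ on the solution. By the energy inequality, it suffices to show that $\int_\Omega\rho c\,dx\le\vartheta H+C$ with $\vartheta<1$.

{\em Step 1: Cases {\rm(i)} and {\rm(ii)}.} The mass is conserved, and integration of \eqref{1.chem} gives $\|c(t)\|_1\le\max\{\|c^0\|_1,M\}$. With $U=\int_\Omega\rho^{4/3}dx$, Lemma \ref{lem.aux} yields
$$
 \int_\Omega\rho c\,dx\le(1+\eps)(M/M_*)^{1/3}(6U)^{1/2}\big(\|\na c\|_2+C_\eps\big).
$$
In case (i), the right-hand side is at most $\frac14\|\na c\|_2^2+CU+C\le\frac12H+C$. In case (ii), we choose $\eps$ with $(1+\eps)(M/M_*)^{1/3}<1$ and use $(6U)^{1/2}\|\na c\|_2\le3U+\frac12\|\na c\|_2^2\le H$.

{\em Step 2: The range $9/7<\gamma\le4/3$.} The embedding $L^\gamma(\Omega)\hookrightarrow H^1(\Omega)'$ is compact, so $y(t)=\|\rho(t)\|_{H^1(\Omega)'}$ is continuous. We have
$$
 \int_\Omega\rho c\,dx\le\frac12H+y^2,\qquad H\le2E_\delta^0+2y^2,\qquad y^2\le CH^{2/\gamma}.
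$$
In case (iii), let $\delta$ be so small that $E_\delta^0\le2H^0$. As long as $y^2\le2H^0$, we find that $H\le8H^0$ and hence $y^2\le C(8H^0)^{2/\gamma}\le H^0$, provided that $\eps_0$ is small. Since also $y(0)^2\le H^0$, this bound persists for all times.

For general data, $H$ is uniformly bounded as long as $y\le y(0)+1$. During this time, $\rho$ is bounded in $L^\gamma(\Omega)$ and $\pa_t\rho$ is bounded in $H^3(\Omega)'$. By the compact embedding, $\rho$ has a modulus of continuity in $H^1(\Omega)'$ that is independent of $\delta$. Thus $y\le y(0)+1$ holds up to a time $T_0>0$ independent of $\delta$.
\end{proof}

\subsection{Estimates for the density and the chemotaxis force}\label{sec.loc}

In this and the next subsection, $T<\infty$ is fixed, and $(\rho,v,c)$ is any triple that satisfies \eqref{2.K} and Definition \ref{def.weak} with the pressure $P=p_\delta(\rho)$, $\delta\ge0$. Neither the energy inequality nor the initial values are used. The constants $C$ depend on $K$, $T$, $\Omega$, and the parameters of the model, but not on $\delta$ or on the solution. We set
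$$
 m=\rho v,\qquad S=\mu\na v+(\lambda+\mu)(\diver v)I,\qquad f=\rho\na c-m/\zeta,
$$
and
$$
 g=\min\Big\{\gamma,\frac43\Big\},\qquad q=g+\frac12,\qquad\kappa=\frac{7g-9}{4g}\in\Big(0,\frac1{16}\Big].
$$
For $d>0$, let $\Omega_d=\{x\in\Omega:\dist(x,\pa\Omega)>d\}$ and
$$
 a_{r,d}(t,x)=r^{-3}\int_{B_r(x)\cap\Omega_d}\rho(t,y)dy,\qquad
 F(d)=\int_0^T\int_{\Omega_d}\rho|\na c|dxdt<\infty.
$$
We fix a radial function $0\le\eta\in C_c^\infty(B_3)$ with integral one and $\eta>0$ on $\overline{B_2}$, and we put $\eta_r(x)=r^{-3}\eta(x/r)$.

\begin{lemma}[Projected determinant estimate]\label{lem.det}
For $d>0$ and $0<h,r\le1$,
\begin{equation}\label{2.det}
 r^{1/2}\int_0^T\int_{\R^3}a_{r,d+h}^q\,dxdt\le Ch^{-3/2}\big(r^{-\kappa}+F(d)\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\Omega_d)$ with $0\le\chi\le1$, $\chi=1$ on $\Omega_{d+h}$, and $|\na\chi|\le C/h$. For a unit vector $e$, let $\Pi$ be the orthogonal projection onto $e^\perp$ and
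$$
 X_ew(y)=\int_\R w(y+\xi e)d\xi\quad(y\in e^\perp),\qquad\langle w\rangle=X_e\big(\eta_r*(\chi w)\big).
$$
Equations \eqref{1.mass}--\eqref{1.mom} state that the positive semidefinite $4\times4$ matrix
$$
 A=\rho\,(1,v)\otimes(1,v)+P\operatorname{diag}(0,1,1,1)
$$
has the space-time divergence $(0,\diver S+f)$. We regard $\langle A\rangle$ and $\langle S\rangle$ as bilinear forms on $\R\times e^\perp$ and $e^\perp$, respectively. The Schur complement of the entry $\langle\rho\rangle$ in $\langle A\rangle$ is at least $\langle P\rangle I$, and therefore
\begin{equation}\label{2.schur}
 \det\langle A\rangle\ge\langle\rho\rangle\langle P\rangle^2.
\end{equation}

{\em Step 1: Convex test functions.} Let $L>0$, and let $\Psi(t,y)$ be smooth and convex on $\R\times e^\perp$ with $|\pa_t\Psi|\le L$ and $|\na_y\Psi|\le1$. Let $\tau\in C_c^\infty(0,T)$ satisfy $0\le\tau\le1$ and $\int_0^T|\tau'|dt\le2$. We set $\Theta(t,\cdot)=\eta_r*\Psi(t,\Pi\,\cdot)$, test \eqref{1.mass} with $\tau\chi\pa_t\Theta$ and \eqref{1.mom} with $\tau\chi\na\Theta$, and add the results:
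\begin{align*}
 \int_{Q_T}\tau\chi A:D^2_{t,x}\Theta\,dxdt
 &=\int_{Q_T}\tau\chi S:\na^2\Theta\,dxdt-\int_{Q_T}\pa_t\Theta\,(\tau'\chi\rho+\tau m\cdot\na\chi)dxdt\\
 &\quad-\int_{Q_T}\na\Theta\cdot\big(\tau'\chi m+\tau(m\otimes v+PI-S)\na\chi+\tau\chi f\big)dxdt.
\end{align*}
Since $|\pa_t\Theta|\le L$ and $|\na\Theta|\le1$, the bound \eqref{2.K} and Fubini's theorem give
\begin{equation}\label{2.test}
 \int_0^T\!\!\int_{e^\perp}\tau\langle A\rangle:D^2_{t,y}\Psi\,dydt
 \le\frac{C(L+1)}{h}+F(d)+\int_0^T\Big|\int_{e^\perp}\langle S\rangle:\na_y^2\Psi\,dy\Big|dt.
\end{equation}

{\em Step 2: The viscous term.} Let $0\le\varphi\le1$ be a fixed cut-off function on $e^\perp$ that equals one on a disc containing the support of $\langle S\rangle$ for all $r\le1$, and let $V=\varphi\na_y\Psi(t,\cdot)$. Convexity gives $|\na_y^2\Psi|\le\Delta_y\Psi$, and an integration by parts shows that $\int\varphi\Delta_y\Psi\,dy\le C$. Hence $\|V\|_\infty+\|V\|_1+\|\na V\|_1\le C$ and
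$$
 \|V(\cdot+z)-V\|_2^2\le2\|V\|_\infty\|V(\cdot+z)-V\|_1\le C\min\{|z|,1\}.
$$
This bounds $V$ in $H^{1/2-\kappa}(e^\perp)$. As $\langle S\rangle$ is a mollification of $X_e(\chi S)$ at the scale $r$,
$$
 \Big|\int_{e^\perp}\langle S\rangle:\na_y^2\Psi\,dy\Big|\le C\|\langle S\rangle\|_{H^{1/2+\kappa}(e^\perp)}
 \le Cr^{-\kappa}\|X_e(\chi S)\|_{H^{1/2}(e^\perp)}.
$$
Thus the right-hand side of \eqref{2.test} is at most $C(L/h+N(e))$, where
$$
 N(e)=h^{-1}+F(d)+r^{-\kappa}\int_0^T\|X_e(\chi S)\|_{H^{1/2}(e^\perp)}dt.
$$
The Fourier transform of $X_ew$ is the restriction of $\widehat w$ to $e^\perp$. Consequently,
$$
 \int_{\mathbb S^2}\|X_ew\|_{H^{1/2}(e^\perp)}^2de
 =C\int_{\R^3}\frac{(1+|\xi|^2)^{1/2}}{|\xi|}|\widehat w(\xi)|^2d\xi\le C\big(\|w\|_2^2+\|w\|_1^2\big),
$$
and we obtain
\begin{equation}\label{2.N}
 \int_{\mathbb S^2}N(e)de\le C\big(h^{-1}+F(d)+r^{-\kappa}\big).
\end{equation}

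{\em Step 3: Choice of $\Psi$.} Fix $e$ with $N(e)<\infty$. The function $w=\langle\rho\rangle^{1/2}\langle P\rangle1_{(0,T)}$ is bounded and compactly supported in $\R\times e^\perp$. Denote its integral by $J(e)$, and suppose that $J(e)>0$. We apply Theorem \ref{thm.bre} to $w/J(e)$ and the cylinder $[-L,L]\times\{|y|\le1\}$. This gives a convex function $\Psi$ with the gradient bounds of Step 1 and
$$
 \det D^2_{\rm ac}\Psi=2\pi Lw/J(e)\quad\mbox{a.e.\ on }\{w>0\}.
$$
Mollifications of $\Psi$ are admissible in Step 1, and their Hessians dominate the mollifications of $D_{\rm ac}^2\Psi$. By Fatou's lemma, and after letting $\tau\to1$,
$$
 \int_0^T\int_{e^\perp}\langle A\rangle:D^2_{\rm ac}\Psi\,dydt\le C\big(L/h+N(e)\big).
$$
The inequality of arithmetic and geometric means and \eqref{2.schur} imply that
$$
 \langle A\rangle:D^2_{\rm ac}\Psi\ge3\big(\det\langle A\rangle\det D^2_{\rm ac}\Psi\big)^{1/3}\ge3\big(2\pi L/J(e)\big)^{1/3}w.
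$$
Therefore $L^{1/3}J(e)^{2/3}\le C(L/h+N(e))$. The choice $L=hN(e)$ yields
\begin{equation}\label{2.J}
 J(e)\le Ch^{-1/2}N(e).
\end{equation}

{\em Step 4: Return to three dimensions.} Write $a=a_{r,d+h}$. Since $\eta>0$ on $\overline{B_2}$, we have $\eta_r*(\chi\rho)(x+\xi e)\ge a(x)/C$ for $|\xi|\le r$, and so $\langle\rho\rangle(\Pi x)\ge ra(x)/C$. Jensen's inequality gives $\eta_r*(\chi P)\ge a^\gamma/C$. Hence, for every $e$,
$$
 J(e)=\int_0^T\int_{\R^3}\langle\rho\rangle(\Pi x)^{1/2}\,\eta_r*(\chi P)(x)\,dxdt
 \ge\frac{r^{1/2}}{C}\int_0^T\int_{\R^3}a^{\gamma+1/2}dxdt.
$$
We insert this into \eqref{2.J}, integrate over $e$, and use \eqref{2.N}. Since $a^q\le a^{\gamma+1/2}+a$ and $\|a(t)\|_1\le C$, the lemma follows.
\end{proof}

We now remove $F(d)$ from the right-hand side of \eqref{2.det}.

\begin{lemma}[Absorption of the force]\label{lem.force}
For $0<d,r\le1$,
\begin{equation}\label{2.F}
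 F(d)\le C(d),\qquad\int_0^T\int_{\R^3}a_{r,d}^q\,dxdt\le C(d)r^{-1/2-\kappa}.
\end{equation}
Moreover, the functions $\rho\na c$ are uniformly integrable on $(0,T)\times\Omega_d$.
\end{lemma}

\begin{proof}
{\em Step 1: A pointwise bound.} Let $0<h\le1$, and choose $\chi\in C_c^\infty(\Omega_{d+h})$ with $0\le\chi\le1$, $\chi=1$ on $\Omega_{d+2h}$, and $|\na^j\chi|\le Ch^{-j}$ for $j=1,2$. By \eqref{1.chem},
\begin{equation}\label{2.ell}
 -\Delta(\chi c)=\chi\rho+R,\qquad R=-\chi(\pa_tc+c)-2\na\chi\cdot\na c-c\Delta\chi,
\end{equation}
and $\|R\|_{L^2(Q_T)}\le Ch^{-2}$. The function $Z=|x|^{-2}*|R|$ satisfies $\|Z\|_{L^2(0,T;L^6)}\le Ch^{-2}$ by the Hardy--Littlewood--Sobolev inequality. Since $\chi c$ is the Newtonian potential of $\chi\rho+R$, we have for $0<\ell\le1$, a.e.\ in $(0,T)\times\Omega_{d+2h}$,
\begin{equation}\label{2.point}
 \rho|\na c|\le\rho Z+C\ell^{-2}\rho+Y_\ell,\qquad
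 Y_\ell(x)=\rho(x)\int_{B_\ell(x)\cap\Omega_{d+h}}\frac{\rho(y)}{|x-y|^2}dy.
\end{equation}
As $1/g+1/6<1$, the product $\rho Z$ is bounded by $Ch^{-2}$ in $L^\alpha(Q_T)$ for some $\alpha>1$.

{\em Step 2: Small scales.} Write $a_r=a_{r,d+h}$. We have $|B_r(x)\cap B_r(y)|\ge r^3/C$ for $|x-y|<r$, and thus
$$
 \iint_{\{x,y\in\Omega_{d+h}:\,|x-y|<r\}}\rho(x)\rho(y)dxdy\le Cr^3\int_{\R^3}a_r^2dx.
$$
H\"older's inequality gives $a_r\le Cr^{-3/g}$, so that
$$
 ra_r^2\le Cr^{1-3(2-q)/g}a_r^q=Cr^{2\kappa}\,r^{1/2}a_r^q.
$$
Here the condition $\gamma>9/7$, that is $\kappa>0$, enters. A dyadic decomposition and Lemma \ref{lem.det} lead to
\begin{equation}\label{2.Y}
 \int_0^T\!\!\int_{\Omega_{d+2h}}\!Y_\ell\,dxdt\le C\sum_{r=2^{-j}\ell,\ j\ge0}r\int_0^T\!\!\int_{\R^3}a_r^2dxdt
 \le C_1h^{-3/2}\ell^\kappa\big(1+F(d)\big),
\end{equation}
where we may assume that $C_1\ge1$.

{\em Step 3: Iteration.} We take $\ell^\kappa=h^{3/2}/(2C_1)$ and integrate \eqref{2.point}:
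$$
 F(d+2h)\le\tfrac12F(d)+Ch^{-3/\kappa}\qquad\mbox{for all }d>0,\ 0<h\le1.
$$
Let $d_j=(1+\vartheta^j)d$, where $\vartheta^{3/\kappa}=3/4$. Then $F(d_j)\le\frac12F(d_{j+1})+C(d)(4/3)^j$. Since $F(d_j)\le F(d)<\infty$, iteration gives $F(2d)\le C(d)\sum_{j\ge0}(2/3)^j$. This proves the first bound in \eqref{2.F}, and the second one follows from \eqref{2.det}. Finally, \eqref{2.Y} now shows that $Y_\ell$ is uniformly small in $L^1$ for small $\ell$. For fixed $\ell$, the other two terms in \eqref{2.point} are bounded in some $L^\alpha$ with $\alpha>1$. This gives the uniform integrability.
\end{proof}

Since $2q-7/2>1/14>\kappa$, we can fix $s\in(0,1)$ with $2s>(7/2+\kappa)/q$.

\begin{lemma}[Momentum estimate]\label{lem.mom}
For $0<d\le1$ and $w\in L^2(0,T;H^s(\R^3))$,
\begin{equation}\label{2.mom}
 \int_0^T\int_{\Omega_d}|m||w|dxdt\le C(d)\|w\|_{L^2(0,T;H^s(\R^3))}.
\end{equation}
\end{lemma}

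\begin{proof}
Let $\mathcal G_s>0$ be the kernel of $(1-\Delta)^{-s/2}$, so that $\mathcal G_s*\mathcal G_s=\mathcal G_{2s}\le C|x|^{2s-3}$. Because $a_{r,d}(x)\le8a_{2r,d}(z)$ for $z\in B_r(x)$, we have $\|a_{r,d}\|_\infty\le Cr^{-3/q}\|a_{2r,d}\|_q$. Hence
$$
 \Lambda(t):=\|\mathcal G_{2s}*(\rho1_{\Omega_d})\|_\infty\le C+C\sum_{r=2^{-j},\ j\ge1}r^{2s-3/q}\|a_{2r,d}(t)\|_q.
$$
By \eqref{2.F} and the choice of $s$, we obtain $\int_0^T\Lambda\,dt\le C(d)$. The inequality $2|m(x)||m(y)|\le\rho(x)\rho(y)(|v(x)|^2+|v(y)|^2)$ implies that
$$
 \|\mathcal G_s*(|m|1_{\Omega_d})\|_2^2=\int_{\Omega_d}\int_{\Omega_d}\mathcal G_{2s}(x-y)|m(x)||m(y)|dxdy\le K\Lambda(t).
$$
Write $w=\mathcal G_s*\widetilde w$ with $\|\widetilde w\|_2=\|w\|_{H^s}$. Then $|w|\le\mathcal G_s*|\widetilde w|$, and the Cauchy--Schwarz inequality gives \eqref{2.mom}.
\end{proof}

\subsection{Estimates for the pressure}

Choose $\alpha>3$ so large that $\sigma=1-s-3/\alpha>0$, and set $\bar\mu=\lambda+2\mu$. We use the truncations $T_k(z)=kT_1(z/k)$, where $T_1$ is smooth and concave with $T_1(z)=z$ for $z\le1$ and $T_1(z)=2$ for $z\ge3$.

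\begin{lemma}[Effective viscous flux]\label{lem.flux}
Let $\phi\in C_c^\infty(Q_T)$, let $b$ be as in \eqref{1.ren}, and set $B=\phi b(\rho)$. For $0<\ell\le\ell_0(\phi)$,
\begin{equation}\label{2.flux}
 \Big|\int_{Q_T}(P-\bar\mu\diver v)(B-\eta_\ell*B)dxdt\Big|\le C(\phi)N_b\,\ell^\sigma,
\end{equation}
where $N_b$ is the norm of $|b(\rho)|+\rho|b'(\rho)|$ in $L^\infty(0,T;L^\alpha(\Omega))$. In particular,
\begin{equation}\label{2.press}
 \int_{Q_T}\phi P\rho^{1/\alpha}dxdt\le C(\phi)\qquad\mbox{if }\phi\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By Newton's theorem, $\mathcal K=\na\Delta^{-1}(\eta_{1/2}-\eta)$ belongs to $C_c^\infty(B_3)$. Let $\mathcal K_\ell(x)=\ell^{-2}\mathcal K(x/\ell)$ and $\Phi=\mathcal K_\ell*B$. For small $\ell_0$, the field $\Phi$ is supported in a fixed set $\Omega_d$. Equation \eqref{1.ren} gives
$$
 \pa_tB+\diver(Bv)=G:=b(\rho)(\pa_t\phi+v\cdot\na\phi)+\phi\big(b(\rho)-\rho b'(\rho)\big)\diver v.
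$$
Thus $\Phi$ is smooth in $x$ with bounded derivatives, $\pa_t\Phi\in L^2(0,T;L^\infty)$, and $\Phi$ is admissible in \eqref{1.mom}. Since $\Phi$ is a gradient field, $\int_\Omega S:\na\Phi\,dx=\bar\mu\int_\Omega\diver v\diver\Phi\,dx$. We arrive at
\begin{equation}\label{2.single}
 \int_{Q_T}(P-\bar\mu\diver v)(\eta_{\ell/2}-\eta_\ell)*B\,dxdt=-\int_{Q_T}(m\cdot Y+f\cdot\Phi)dxdt,
\end{equation}
where, summing over $j$,
$$
 Y=\pa_t\Phi+v\cdot\na\Phi=\mathcal K_\ell*G+\int_{\R^3}\pa_j\mathcal K_\ell(z)\big(v_j(x)-v_j(x-z)\big)B(x-z)dz.
$$
The derivatives of the last integral are
$$
 \pa_iv_j\,(\pa_j\mathcal K_\ell*B)+\int_{\R^3}\pa_i\pa_j\mathcal K_\ell(z)\big(v_j(x)-v_j(x-z)\big)B(x-z)dz.
$$
Let $1/\alpha_1=1/2+1/\alpha$. Using $\|v-v(\cdot-z)\|_2\le|z|\|\na v\|_2$, we find that
$$
 \ell^{-1}\|Y\|_{\alpha_1}+\|\na Y\|_{\alpha_1}\le C\big(\|G\|_{\alpha_1}+\|\na v\|_2\|B\|_\alpha\big),
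$$
and the right-hand side is bounded by $C(\phi)N_b$ in $L^2(0,T)$. The Sobolev embedding and interpolation give $\|Y\|_{H^s}\le C\|Y\|_{\alpha_1}^\sigma\|Y\|_{W^{1,\alpha_1}}^{1-\sigma}$. Furthermore, $\|\Phi\|_\infty\le C\ell^{1-3/\alpha}\|B\|_\alpha$. By Lemmas \ref{lem.force} and \ref{lem.mom}, the right-hand side of \eqref{2.single} is bounded in modulus by $C(\phi)N_b\ell^\sigma$. Summation over the scales $2^{-j}\ell$ proves \eqref{2.flux}, because $\eta_\ell*B\to B$ boundedly and a.e.\ as $\ell\to0$.

To show \eqref{2.press}, take $b(z)=T_k((1+z)^{1/\alpha})$ and $\ell=\ell_0$. Then $N_b$, $\|\eta_{\ell_0}*B\|_{L^\infty(Q_T)}$, and $\|B\|_{L^2(Q_T)}$ are bounded independently of $k$. Hence $\int_{Q_T}PB\,dxdt\le C(\phi)$, and we let $k\to\infty$.
\end{proof}

\subsection{Limit $\delta\to0$}

The next lemma is formulated so that it also applies in Section \ref{sec.unb}. An overbar denotes a weak limit in $L^1_{\rm loc}(Q_T)$.

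\begin{lemma}[Compactness]\label{lem.comp}
Let $(\rho_n,v_n,c_n)$ be as in Section \ref{sec.loc}, with the same $K$ and with $0\le\delta_n\to0$. Along a subsequence,
\begin{align*}
 &\rho_n\to\rho\ \mbox{ in }C_{\rm weak}([0,T];L^\gamma),&&\rho_nv_n\to\rho v\ \mbox{ in }C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)}),\\
 &v_n\rightharpoonup v\ \mbox{ in }L^2(0,T;H_0^1),&&c_n\to c\ \mbox{ in }C_{\rm weak}([0,T];H^1).
\end{align*}
The limit has the regularity of Definition \ref{def.weak} and solves \eqref{1.mass}--\eqref{1.chem} with $\overline{\rho^\gamma}$ in place of $p(\rho)$. For a.e.\ $t$, the quantities $H(t)$, $E(t)$, and $\int_0^tD\,dt'$ are lower semicontinuous along the subsequence. Moreover, for all $k\in\mathbb N$,
\begin{gather}
 \bar\mu\big(\overline{T_k(\rho)\diver v}-\overline{T_k(\rho)}\diver v\big)
 =\overline{\rho^\gamma T_k(\rho)}-\overline{\rho^\gamma}\;\overline{T_k(\rho)}\ge0,\label{2.evf}\\
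 \limsup_{n\to\infty}\|T_k(\rho_n)-T_k(\rho)\|_{L^{\gamma+1}(Q_T)}^\gamma
 \le C\limsup_{n\to\infty}\|\diver v_n\|_{L^2(Q_T)}.\label{2.osc}
\end{gather}
If $\rho_n\to\rho$ in $L^1(Q_T)$, then $\overline{\rho^\gamma}=\rho^\gamma$.
\end{lemma}

\begin{proof}
{\em Step 1: Basic convergences.} The convergences of $\rho_n$, $v_n$, and $c_n$ follow from \eqref{2.K}, \eqref{1.mass}, and the Arzel\`a--Ascoli theorem. Since $\gamma>6/5$, we have $\rho_n\to\rho$ in $C([0,T];H^1(\Omega)')$. This identifies the weak limit of $m_n=\rho_nv_n$ as $m=\rho v$, and it gives $\int_\Omega\rho_nc_ndx\to\int_\Omega\rho c\,dx$ for every $t$. By \eqref{1.mom} and the uniform integrability of the force, $t\mapsto\int_\Omega m_n\cdot\phi\,dx$ is equicontinuous for $\phi\in C_c^\infty(\Omega)$, which yields the stated convergence of $m_n$. The remaining parts of $H$, $E$, and $D$ are convex in $(\rho,m,v,c)$, if $\rho|v|^2$ is written as $|m|^2/\rho$. Hence they are lower semicontinuous.

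{\em Step 2: The nonlinear terms.} By \eqref{2.ell}, $c_n$ is bounded in $L^2(0,T;W^{2,g}_{\rm loc}(\Omega))$. The Aubin--Lions lemma allows us to assume that $\na c_n\to\na c$ a.e. Egorov's theorem and Lemma \ref{lem.force} then show that $\rho_n\na c_n\rightharpoonup\rho\na c$ in $L^1((0,T)\times\Omega_d)$.

Let $\phi\in C_c^\infty(Q_T)$. For fixed $\ell$, we have $\eta_\ell*(\phi m_n)\to\eta_\ell*(\phi m)$ strongly in $L^2$, and so $\int_{Q_T}\phi\,m_n\otimes(\eta_\ell*v_n)dxdt$ converges to $\int_{Q_T}\phi\,m\otimes(\eta_\ell*v)dxdt$. By \eqref{2.mom},
$$
 \int_{Q_T}|\phi||m_n||v_n-\eta_\ell*v_n|dxdt\le C(\phi)\ell^{1-s}.
$$
The same bound holds for $(m,v)$, since \eqref{2.mom} passes to weak limits of $m_n$. Thus $m_n\otimes v_n\to m\otimes v$ in $\mathcal D'(Q_T)$.

By \eqref{2.press}, $\rho_n^\gamma$ is locally uniformly integrable and $\delta_n\rho_n^\beta\to0$ in $L^1_{\rm loc}(Q_T)$. This gives the limit equations and, by Vitali's theorem, the last claim of the lemma.

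{\em Step 3: Oscillations.} Let $B_n=\phi T_k(\rho_n)$. These functions are bounded, and $\pa_tB_n$ is bounded in $L^2(0,T;H^{-1})$. Hence $\eta_\ell*B_n\to\eta_\ell*(\phi\overline{T_k(\rho)})$ uniformly. Letting first $n\to\infty$ and then $\ell\to0$ in \eqref{2.flux}, we obtain the identity in \eqref{2.evf}.

The rest of the argument is that of \cite{FNP01}. We have $|T_k(y)-T_k(z)|^{\gamma+1}\le(y^\gamma-z^\gamma)(T_k(y)-T_k(z))$, and by convexity $\overline{\rho^\gamma}\ge\rho^\gamma$ and $\overline{T_k(\rho)}\le T_k(\rho)$. Therefore, for measurable $Q'\Subset Q_T$,
\begin{align*}
 \limsup_{n\to\infty}\int_{Q'}|T_k(\rho_n)-T_k(\rho)|^{\gamma+1}dxdt
 &\le\int_{Q'}\big(\overline{\rho^\gamma T_k(\rho)}-\overline{\rho^\gamma}\;\overline{T_k(\rho)}\big)dxdt\\
 &=\bar\mu\lim_{n\to\infty}\int_{Q'}\big(T_k(\rho_n)-\overline{T_k(\rho)}\big)\diver v_n\,dxdt.
\end{align*}
This proves the sign in \eqref{2.evf}. Let $O_k$ be the upper limit of $\|T_k(\rho_n)-T_k(\rho)\|_{L^{\gamma+1}(Q_T)}$. As $\gamma+1>2$, the last expression is at most $CO_k\limsup_n\|\diver v_n\|_{L^2(Q_T)}$, with $C$ independent of $Q'$ and $k$. Since $T_k$ is bounded, we may let $Q'$ exhaust $Q_T$, and \eqref{2.osc} follows.
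\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ex}]
We apply Lemma \ref{lem.comp} to $(\rho_n,v_n,c_n)=(\rho_{\delta_n},v_{\delta_n},c_{\delta_n})$ with $\delta_n\to0$, for every $T<T_0$, and we select a diagonal subsequence. The limit attains the initial data, and it satisfies the energy inequality and $H\le CK$ a.e.\ on $(0,T_0)$. It remains to verify \eqref{1.ren} and the strong convergence of $\rho_n$.

As in \cite{LiZh26}, we set $(\rho_n,v_n)=(\rho_{\delta_n}^0,0)$ and $(\rho,v)=(\rho^0,0)$ for $-1<t<0$. Then \eqref{1.mass} holds in $(-1,T)\times\R^3$. Since $\rho_n$ is square integrable, $(\rho_n,v_n)$ satisfies \eqref{1.ren} there \cite{DiLi89}. By \eqref{2.osc} and Theorem \ref{thm.ren}, so does $(\rho,v)$.

Let $L_k(z)=z\int_1^zT_k(y)y^{-2}dy$, so that $zL_k'-L_k=T_k$. Up to a linear function, $L_k$ is constant for large $z$. It can be used in \eqref{1.ren} after approximation by $L_k(\cdot+\eps)$. We integrate the equations for $L_k(\rho_n)$ and $L_k(\rho)$ over $\R^3$, subtract them, and let $n\to\infty$. There is no defect for $t<0$, so \eqref{2.evf} gives, for a.e.\ $t$,
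\begin{align*}
 \int_\Omega\big(\overline{L_k(\rho)}-L_k(\rho)\big)(t)dx
 &=\int_0^t\int_\Omega\big(T_k(\rho)\diver v-\overline{T_k(\rho)\diver v}\big)dxdt'\\
 &\le\|T_k(\rho)-\overline{T_k(\rho)}\|_{L^2(Q_T)}\|\diver v\|_{L^2(Q_T)}.
\end{align*}
The difference $T_k(\rho)-\overline{T_k(\rho)}$ is $O(k^{1-\gamma})$ in $L^1(Q_T)$ and bounded in $L^{\gamma+1}(Q_T)$ by \eqref{2.osc}. Hence the right-hand side vanishes as $k\to\infty$. Since $|L_k(z)-z\log z|\le1_{\{z>k\}}z\log z$, we conclude that $\overline{\rho\log\rho}=\rho\log\rho$. Strict convexity implies that $\rho_n\to\rho$ in $L^1(Q_T)$, and thus $\overline{\rho^\gamma}=\rho^\gamma$.
\end{proof}

\begin{remark}[On the exponent $9/7$]\rm
This number only comes from the absorption in Lemma \ref{lem.force}, and we do not claim that it is optimal in case (iii) or for local existence. If the force $\rho\na c$ is deleted, then $F=0$, the number $\kappa>0$ can be taken arbitrarily small, and Lemma \ref{lem.mom} only requires that $q>7/4$. In this way, the proof also gives the existence of weak solutions to the compressible Navier--Stokes equations with the no-slip condition in smooth bounded domains for $\gamma>5/4$.
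\end{remark}

\section{Unbounded solutions}\label{sec.unb}

Let $9/7<\gamma\le4/3$. A {\em steady state} is a pair of nonnegative functions $\rho\in L^\gamma(\Omega)$, $c\in H^1(\Omega)$ such that $\rho\na c\in L^1_{\rm loc}(\Omega)$ and, in the weak sense,
\begin{equation}\label{3.stat}
 \na\rho^\gamma=\rho\na c,\quad-\Delta c+c=\rho\ \ \mbox{in }\Omega,\qquad\na c\cdot\nu=0\ \ \mbox{on }\pa\Omega.
\end{equation}
With $U=\int_\Omega\rho^\gamma dx$ and $W=\|c\|_{H^1(\Omega)}^2=\int_\Omega\rho c\,dx$, its free energy is
\begin{equation}\label{3.E}
 E=\frac{U}{\gamma-1}-\frac W2.
\end{equation}

Steady states are regular. Indeed, $\rho^\gamma\in W^{1,1}_{\rm loc}(\Omega)$. The chain rule for $(\rho^\gamma+\eps)^{1-1/\gamma}$ and the limit $\eps\to0$ show that
\begin{equation}\label{3.u}
 u:=\frac{\gamma}{\gamma-1}\rho^{\gamma-1}\quad\mbox{satisfies}\quad\na u=1_{\{\rho>0\}}\na c.
\end{equation}
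Hence $u\in H^1(\Omega)$ and $\rho\in L^{6(\gamma-1)}(\Omega)\subset L^{12/7}(\Omega)$. Elliptic regularity gives $\na c\in L^4(\Omega)$, so $u$ is bounded by \eqref{3.u}. Consequently, $c\in W^{2,\alpha}(\Omega)$ for all $\alpha<\infty$, and $u$ and $\rho$ are Lipschitz continuous on $\overline\Omega$.

\begin{lemma}[The case $\gamma<4/3$]\label{lem.sub}
If $9/7<\gamma<4/3$, the free energy of the steady states with a given mass $M$ is bounded from below.
\end{lemma}

\begin{proof}
By \eqref{3.stat}, the tensor
$$
 \mathbb T=\na c\otimes\na c+\Big(\rho^\gamma-\frac12|\na c|^2-\frac12c^2\Big)I
$$
is divergence-free, and $\mathbb T\nu$ is parallel to $\nu$ on $\pa\Omega$. Since $\int_\Omega\tr\mathbb T\,dx=3U-W/2-\|c\|_2^2$,
\begin{equation}\label{3.ET}
 E\ge\frac{4-3\gamma}{\gamma-1}U+\int_\Omega\tr\mathbb T\,dx.
\end{equation}
Fix $\alpha>1$ so close to one that $\|\rho\|_\alpha^2\le C(M)U^{1/2}$, which is possible by interpolation. We claim that, for $0<\eps<1$,
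\begin{equation}\label{3.claim}
 \int_\Omega\tr\mathbb T\,dx\ge-C\eps(U+W)-C_\eps\|\rho\|_\alpha^2.
\end{equation}
By \eqref{3.E}, $W=2U/(\gamma-1)-2E$. So \eqref{3.ET} and \eqref{3.claim} with a small $\eps$ imply the lemma.

{\em Step 1: Local Pohozaev inequalities.} Let $\mathsf d$ be the signed distance to $\pa\Omega$, positive in $\Omega$. It is of class $C^2$ near $\pa\Omega$. For small $R>0$, we consider two kinds of centers $z$. If $B_{2R}(z)\subset\Omega$, we set $\phi_z(x)=x-z$. If $z\in\pa\Omega$, we set
$$
 \phi_z(x)=x-z-\big((x-z)\cdot\na\mathsf d(x)-\mathsf d(x)\big)\na\mathsf d(x).
$$
In both cases, we have on $B_{2R}(z)$ that $\na\phi_z=I+O(R)$, $\phi_z\cdot(x-z)\ge0$, and $\phi_z\cdot\nu=0$ at points of $\pa\Omega$. For $r<2R$, the divergence theorem yields
$$
 \int_{\Omega\cap B_r(z)}\mathbb T:\na\phi_z\,dx=\int_{\Omega\cap\pa B_r(z)}\phi_z\cdot\mathbb T\,\frac{x-z}{r}\,dS
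 \ge-C\int_{\Omega\cap\pa B_r(z)}(|\na c|^2+c^2)dS,
$$
because the pressure contributes with a positive sign. Extend $c$ to $\R^3$ such that $\|c\|_{W^{2,1}(\R^3)}\le C\|c\|_{W^{2,\alpha}(\Omega)}\le C\|\rho\|_\alpha$. By Fubini's theorem and the two-dimensional embedding $W^{1,1}(\pa B_r)\hookrightarrow L^2(\pa B_r)$, applied to $c$ and $\na c$, there exists $r\in(R,(1+\eps)R)$ for which the last integral is at most $C_{R,\eps}\|\rho\|_\alpha^2$. Writing $B=B_R(z)$ and $B^+=B_{(1+\eps)R}(z)$, we obtain
\begin{equation}\label{3.loc}
 \int_\Omega1_B\tr\mathbb T\,dx\ge-C\int_\Omega\big(1_{B^+}-1_B+R1_{B^+}\big)|\mathbb T|dx-C_{R,\eps}\|\rho\|_\alpha^2.
\end{equation}

{\em Step 2: Averaging over the centers.} We integrate \eqref{3.loc} with the radius $R$ over $z\in\pa\Omega$, with respect to $dS(z)/(\pi R^2)$. We also integrate \eqref{3.loc} with the radius $R^2$ over $\{\mathsf d(z)>2R^2\}$, with respect to $\min\{1,\mathsf d(z)^2/R^2\}dz/|B_{R^2}|$. As $R\to0$, uniformly in $x\in\Omega$, the corresponding integrals of $1_B(x)$ are
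$$
 \big(1-\mathsf d(x)^2/R^2\big)_++o(1)\qquad\mbox{and}\qquad\min\{1,\mathsf d(x)^2/R^2\}+o(1).
$$
Their sum is $1+o(1)$. The integrals of $1_{B^+}(x)$ exceed those of $1_B(x)$ by at most $C\eps+o(1)$. We fix a small $R=R(\eps)$, add the two inequalities, and use $\int_\Omega|\mathbb T|dx\le C(U+W)$. This proves \eqref{3.claim}.
\end{proof}

\begin{lemma}[The case $\gamma=4/3$]\label{lem.crit}
There exists $m_0=m_0(\Omega)\in(0,M_*]$ such that, for $\gamma=4/3$ and $M_*<M<M_*+m_0$, the densities of the steady states with mass $M$ are uniformly bounded. In particular, their free energy is bounded from below.
\end{lemma}

\begin{proof}
{\em Step 1: The mass of a component.} Here $u=4\rho^{1/3}$. By \eqref{3.u}, $c-u$ is constant on each connected component $\omega$ of $\{x\in\Omega:\rho(x)>0\}$. If $\omega\ne\Omega$, this constant is nonnegative, since $u=0$ on $\pa\omega\cap\Omega\neq\emptyset$. Testing the equation for $c$ with $u_\omega=u1_\omega\in H^1(\Omega)$ gives
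$$
 \|u_\omega\|_{H^1(\Omega)}^2\le\int_\omega\rho u\,dx=\frac14\int_\omega\rho^{2/3}u^2dx
 \le C(\Omega)\Big(\int_\omega\rho\,dx\Big)^{2/3}\|u_\omega\|_{H^1(\Omega)}^2.
$$
Hence every component $\omega\ne\Omega$ has mass at least $m_0:=\min\{C(\Omega)^{-3/2},M_*\}$.

{\em Step 2: Rescaling.} Suppose that $(\rho_n,c_n)$ are steady states with mass $M$ and $\max\rho_n=\rho_n(x_n)=r_n^{-3}\to\infty$. On $\Omega^n=(\Omega-x_n)/r_n$, we define
$$
 \widetilde\rho_n(y)=r_n^3\rho_n(x_n+r_ny),\qquad\widetilde c_n(y)=r_nc_n(x_n+r_ny).
$$
Then $\widetilde\rho_n\le\widetilde\rho_n(0)=1$, the mass of $\widetilde\rho_n$ is $M$, and
$$
 \na\widetilde\rho_n^{\,4/3}=\widetilde\rho_n\na\widetilde c_n,\qquad-\Delta\widetilde c_n+r_n^2\widetilde c_n=\widetilde\rho_n,
$$
with the Neumann condition. Since $\|c_n\|_{H^1(\Omega)}^2\le C\|\rho_n\|_{6/5}^2\le C/r_n$, the norms $\|\widetilde c_n\|_{L^6(\Omega^n)}$ are bounded. The boundaries $\pa\Omega^n$ are uniformly of class $C^2$. Local elliptic estimates therefore bound $\widetilde c_n$ in $W^{2,\alpha}$, $\alpha<\infty$, on bounded parts of $\Omega^n$. By \eqref{3.u}, the functions $\widetilde\rho_n$ are uniformly Lipschitz continuous there.

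Along a subsequence, $\Omega^n$ converges to $\R^3$ or to a half-space, and $(\widetilde\rho_n,\widetilde c_n,\na\widetilde c_n)$ converges locally uniformly. In the case of a half-space, we extend the limit by even reflection. This yields $\widetilde\rho\in L^1\cap L^\infty(\R^3)$ and $\widetilde c\in L^6(\R^3)$ with
$$
 \na\widetilde\rho^{\,4/3}=\widetilde\rho\na\widetilde c,\qquad-\Delta\widetilde c=\widetilde\rho,\qquad\widetilde\rho\le\widetilde\rho(0)=1.
$$
By Theorem \ref{thm.LE}, $\widetilde\rho$ has mass $2M_*$, and $4\widetilde\rho^{1/3}=(\widetilde c-\xi)_+$ is positive exactly in a ball $B_R$. The center is the maximum point $0$. As $M<2M_*$, the limit domain is a half-space. By symmetry, its boundary passes through $0$, and it carries the mass $M_*$.

{\em Step 3: The remaining mass.} Let $\omega_n$ be the component of $\{\widetilde\rho_n>0\}$ whose closure contains $0$. On $\omega_n$, we have $0<4\widetilde\rho_n^{1/3}=\widetilde c_n-\xi_n$, where $\xi_n=\widetilde c_n(0)-4\to\xi$. For large $n$, $\widetilde c_n<\xi_n$ on $\Omega^n\cap\pa B_{2R}$, and so $\omega_n\subset B_{2R}$. On the other hand, $\omega_n$ contains $\Omega^n\cap B_{R'}$ for any $R'<R$ and large $n$. Thus the mass of $\omega_n$ tends to $M_*$. The total mass of the other components then tends to $M-M_*\in(0,m_0)$, which contradicts Step 1.

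The last claim follows from $E\ge-W/2\ge-C\|\rho\|_{6/5}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.unb}]
Let $E_*$ be a lower bound from Lemma \ref{lem.sub} or Lemma \ref{lem.crit}.

{\em Step 1: Long-time limit.} Suppose that a bounded global solution exists. Then $E(t)$ is bounded from below, and hence $\int_0^\infty D\,dt<\infty$. The translates $(\rho_n,v_n,c_n)(t)=(\rho,v,c)(t+n)$ satisfy the assumptions of Lemma \ref{lem.comp} with $T=1$ and $\delta_n=0$. Moreover, $\na v_n\to0$ and $\pa_tc_n\to0$ in $L^2(Q_1)$. The right-hand side of \eqref{2.osc} vanishes for every $k$, so the densities converge in $L^1(Q_1)$. The limit has zero velocity and does not depend on time. It is therefore a steady state with mass $M$ and free energy at most $E^0$. This shows that $E^0\ge E_*$.

{\em Step 2: Data with low free energy.} Let $f,w\in C_c^\infty(\R^3)$ be nonnegative and radial with $\int_{\R^3}f\,dx=2M$. For $z\in\pa\Omega$ and large $k$, set
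$$
 \rho^0(x)=\theta_kk^3f(k(x-z)),\qquad v^0=0,\qquad c^0(x)=kw(k(x-z)),
$$
where $\theta_k\to1$ is chosen such that the mass in $\Omega$ equals $M$. Then
$$
 \lim_{k\to\infty}\frac{2E^0}{k}=\frac12\|\na w\|_2^2-\int_{\R^3}fw\,dx+
 \begin{cases}0&\mbox{if }\gamma<4/3,\\ 3\|f\|_{4/3}^{4/3}&\mbox{if }\gamma=4/3.\end{cases}
$$
If $\gamma<4/3$, the limit is negative when $w$ is a small multiple of $f$. If $\gamma=4/3$, we have $C_*(2M)^{2/3}>6$. By symmetric rearrangement and approximation, $C_*$ is approached in \eqref{1.Cstar} by pairs of the above kind. So we can arrange that $(\int fw\,dx)^2>6\|f\|_{4/3}^{4/3}\|\na w\|_2^2$, and the limit becomes negative after multiplying $w$ by a suitable constant. In both cases, $E^0<E_*$ for large $k$.
\end{proof}

\begin{appendix}
\section{Auxiliary results}\label{sec.aux}

\begin{lemma}\label{lem.aux}
For every $\eps>0$, there exists $C_\eps>0$ such that, for all $0\le\rho\in L^{4/3}(\Omega)$ and $c\in H^1(\Omega)$,
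$$
 \int_\Omega\rho c\,dx\le(1+\eps)\Big(\frac{\|\rho\|_1}{M_*}\Big)^{1/3}\Big(6\int_\Omega\rho^{4/3}dx\Big)^{1/2}\big(\|\na c\|_2+C_\eps\|c\|_1\big).
$$
\end{lemma}

\begin{proof}
Let $0<\eps<1$. By even reflection, \eqref{1.Cstar} holds in a half-space with the constant $2^{2/3}C_*=6M_*^{-2/3}$. Near a boundary point, $\Omega$ can be flattened by a volume-preserving map whose gradient is close to a rotation. Hence there exists $d>0$ such that \eqref{1.Cstar} holds in $\Omega$ with the constant $6(1+\eps)M_*^{-2/3}$, whenever $f$ and $w\in H^1(\Omega)$ are supported in a common cube of side $2d$.

Tile $\R^3$ by cubes $Q_j$ of side $d$, and let $Q_j'$ be the concentric cubes of side $(1+\eps)d$. The average of $\sum_j1_{Q_j'}(x)$ over all translations of the grid equals $(1+\eps)^3$. We can thus choose the grid such that $\sum_j\int_{\Omega\cap Q_j'}|\na c|^2dx\le(1+\eps)^3\|\na c\|_2^2$. Let $\chi_j\in C_c^\infty(Q_j')$ satisfy $0\le\chi_j\le1$, $\chi_j=1$ on $Q_j$, and $|\na\chi_j|\le C_\eps$. We apply the local inequality to $f=\rho1_{Q_j}$ and $w=\chi_jc$, and we sum by means of the Cauchy--Schwarz inequality:
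$$
 \int_\Omega\rho c\,dx\le\Big(\frac{\|\rho\|_1}{M_*}\Big)^{1/3}\Big(6(1+\eps)\int_\Omega\rho^{4/3}dx\Big)^{1/2}
 \big((1+\eps)^{3/2}\|\na c\|_2+C_\eps\|c\|_2\big).
$$
It remains to use $\|c\|_2\le\eps'\|\na c\|_2+C(\eps')\|c\|_1$ with a small $\eps'$ and to rename $\eps$.
\end{proof}

The following theorem is due to Brenier \cite{Bre91} and McCann \cite{McC97}.

\begin{theorem}[Brenier map]\label{thm.bre}
Let $w$ be a compactly supported probability density on $\R^3$, and let $Z\subset\R^3$ be a compact convex set of positive measure. There exists a convex function $\Psi:\R^3\to\R$ with $\na\Psi\in Z$ a.e.\ and $\det D^2_{\rm ac}\Psi=|Z|w$ a.e.\ on $\{w>0\}$. Here $D^2_{\rm ac}\Psi$ is the absolutely continuous part of the nonnegative measure $D^2\Psi$.
\end{theorem}

The next statement is a special case of \cite[Lemma 3.8]{FeNo09}.

\begin{theorem}[Renormalization of the limit]\label{thm.ren}
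Let $Q\subset\R\times\R^3$ be open and bounded. Let $(\rho_n,v_n)$, with $\rho_n\ge0$, solve \eqref{1.mass} and \eqref{1.ren} in $\mathcal D'(Q)$. Assume that $\rho_n\rightharpoonup\rho$ in $L^1(Q)$, that $(v_n,\na v_n)\rightharpoonup(v,\na v)$ in $L^2(Q)$, and that
$$
 \sup_{k\in\mathbb N}\limsup_{n\to\infty}\|T_k(\rho_n)-T_k(\rho)\|_{L^\alpha(Q)}<\infty\quad\mbox{for some }\alpha>2.
$$
Then $(\rho,v)$ solves \eqref{1.ren} in $\mathcal D'(Q)$.
\end{theorem}

In the last theorem, the radial monotonicity is \cite[Theorem 2.2]{CHVY19}. It reduces the problem to the Lane--Emden equation of index three, whose regular radial solutions are rescalings of one another and have a first zero. Their mass is identified in \cite[Section 3]{BCL09}; see also \cite{LiYa87}.

\begin{theorem}[Steady states in the whole space]\label{thm.LE}
Let $0\le\rho\in L^1\cap L^\infty(\R^3)$, $\rho\not\equiv0$, and $c=(4\pi|x|)^{-1}*\rho$. Assume that $\rho^{4/3}\in H^1_{\rm loc}(\R^3)$ and $\na\rho^{4/3}=\rho\na c$. Then, after a translation, $c$ is radial and strictly decreasing, $4\rho^{1/3}=(c-\xi)_+$ for some $\xi>0$, and $\int_{\R^3}\rho\,dx=(6/C_*)^{3/2}=2M_*$.
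\end{theorem}

\end{appendix}

\end{document}
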